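\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}[1]{\mathcal{I}(#1)}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title[Injectivity with uniform estimates]
{An injectivity theorem with uniform $L^2$-estimates and extension theorems on coverings}
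\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the injectivity theorem with multiplier ideal sheaves on a compact K\"ahler manifold holds with an $L^2$-estimate that is uniform over all unitary flat twists, of finite or infinite rank. In particular it holds for the unreduced $L^2$-cohomology of every covering space. We also prove the injectivity theorem with coefficients in a numerically flat vector bundle, and we obtain extension theorems on coverings. Examples show that the analogous statements for general complete K\"ahler manifolds, for $L^p$-cohomology, and for nef coefficients are false.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are complex and connected, and our notation follows \cite{Dem}. A singular hermitian line bundle is assumed to have quasi-psh local weights. Inequalities involving singular metrics are understood almost everywhere.

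Our starting point is the following theorem of Gongyo and Matsumura.

\begin{thm}[{\cite[Theorem 1.3]{GM}}]\label{gm}
Let $(F,h_F)$ and $(L,h_L)$ be semi-positively curved singular hermitian line bundles on a compact K\"ahler manifold $X$, such that $h_F=h_L^ah_\Delta$ for some $a>0$ and some effective $\mathbb R$-divisor $\Delta$. If $s\neq0$ is a section of $L$ and $|s|_{h_L}$ is bounded, then
\[
H^q(X,K_X\otimes F\otimes\I{h_F})\xrightarrow{\otimes s}
H^q(X,K_X\otimes F\otimes L\otimes\I{h_Fh_L})
\]
is injective for all $q$.
\end{thm}

This result descends from the theorems of Koll\'ar \cite{Ko}, Enoki \cite{En}, Ohsawa \cite{Oh}, Fujino \cite{F}, and Matsumura \cite{Mat}. Further versions were given in \cite{FM} and \cite{CDM}. Zhou and Zhu \cite[Theorem 2.1]{ZZ} unified them: it is enough that $X$ is holomorphically convex K\"ahler, that $h_F$ is semi-positively curved, and that
\begin{equation}\label{zz}
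\sqrt{-1}\Theta_{h_F}(F)\geq b\sqrt{-1}\Theta_{h_L}(L)\quad\text{for some }b>0.
\end{equation}
Recent versions for log canonical pairs \cite{QSZ} and for singular Nakano semi-positive vector bundles \cite{Wa} go in directions that we do not pursue.

These theorems are qualitative. Their analytic proofs show that if $su$ is $\dbar$-exact, then $u$ lies in the \emph{closure} of the image of $\dbar$, and they conclude because the cohomology is Hausdorff. On an infinite covering the image of $\dbar$ is in general not closed, and the last step breaks down. The same difficulty appears on $X$ when a flat twist varies. For instance, let $X$ be the product of $\mathbb P^1$ and an elliptic curve, let $F=K_X^{-1}$, and twist by non-trivial flat line bundles tending to $\cO_X$. Then no bound $\|\alpha\|\leq C\|u\|$ for the minimal solution of $\dbar\alpha=u$ holds uniformly.

We show that the injectivity theorem is nevertheless uniform. By a \emph{flat Hilbert bundle} $\U$ we mean the bundle attached to a unitary representation of $\pi_1(X)$ on a separable Hilbert space. We write $H^q(X,K_X\otimes F\otimes\U\otimes\I{h})$ for $\operatorname{Ker}\dbar/\operatorname{Im}\dbar$ on the square integrable $F\otimes\U$-valued $(n,q)$-forms, where $n=\dim X$ and \emph{no closure is taken}. In finite rank this is the usual cohomology group. If $\pi\colon\widetilde X\to X$ is an unramified covering and $\U_x=\ell^2(\pi^{-1}(x))$, it is the unreduced $L^2$-cohomology of $\widetilde X$ (cf.\ \cite{CD}, \cite{Ey}).

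\begin{thm}[Injectivity with uniform estimates]\label{main}
Let $(F,h_F)$ and $(F\otimes L,h_Fh_L)$ be singular hermitian line bundles on a compact K\"ahler manifold $(X,\omega)$, where $h_F$ is semi-positively curved. Let $s\neq0$ be a section of $L$ such that $|s|_{h_L}$ is bounded. Assume:
\begin{itemize}
\item[$(*)$] There is a semi-positively curved singular metric $h'\geq h_F$ on $F$ such that, for each $t>0$, the function $|s|_{h_L}$ is bounded away from zero on $\{h'\leq e^th_F\}$.
\end{itemize}
Then, for every flat Hilbert bundle $\U$ and every $q$, the multiplication map
\[
\Phi_s\colon H^q(X,K_X\otimes F\otimes\U\otimes\I{h_F})\to
H^q(X,K_X\otimes F\otimes L\otimes\U\otimes\I{h_Fh_L})
\]
is injective. Moreover there is a constant $C$, independent of $\U$, with the following properties.
\begin{itemize}
\item[(1)] If $u$ is a $\dbar$-closed $L^2$-form and $su=\dbar\gamma$ for an $L^2$-form $\gamma$, then $u=\dbar\alpha$ with
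\[
\|\alpha\|_{h_F}\leq C\bigl(\|u\|_{h_F}+\|\gamma\|_{h_Fh_L}\bigr).
\]
\item[(2)] The map $\Phi_s$ has a left inverse, induced by an operator of norm at most $C$ between the spaces of $\dbar$-closed forms.
\end{itemize}
\end{thm}

Condition $(*)$ compares only the singularities of metrics, and it follows from \eqref{zz} (see Remark \ref{cond}). Thus the case $\U=\mathbb C$ contains Theorem \ref{gm} and the compact case of the theorem of Zhou--Zhu. The new content is the uniform estimate, together with the injectivity and the splitting on arbitrary coverings.

The method also applies to coefficients that are not unitary. Recall that a vector bundle $E$ is \emph{numerically flat} if $E$ and $E^*$ are nef.

\begin{thm}[Numerically flat coefficients]\label{nflat}
Under the assumptions of Theorem \ref{main}, the map
\[
H^q(X,K_X\otimes F\otimes E\otimes\I{h_F})\xrightarrow{\otimes s}
H^q(X,K_X\otimes F\otimes L\otimes E\otimes\I{h_Fh_L})
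\]
is injective for every numerically flat vector bundle $E$ and every $q$.
\end{thm}

The analytic injectivity theorems for vector bundles known to us assume Nakano semi-positivity, which numerically flat bundles need not have. The non-split extension of $\cO$ by $\cO$ on an elliptic curve is an example, and even the hard Lefschetz theorem of \cite{DPS01} fails for it.

As in \cite{GM}, injectivity leads to the extension of pluricanonical sections from a reducible boundary. We now obtain it with an estimate.

\begin{thm}[Extension on coverings]\label{ext}
Let $X$ be a compact K\"ahler manifold, and let $S+B$ be a simple normal crossing $\mathbb Q$-divisor with coefficients in $[0,1]$ and $\lfloor S+B\rfloor=S$. Let $D$ be an effective $\mathbb Q$-divisor such that $M:=K_X+S+B-D$ satisfies the following conditions:
\begin{itemize}
\item $M-cS$ is pseudo-effective for some $c>0$.
\item $M$ has a semi-positively curved singular metric whose Lelong numbers vanish at all points of $S$.
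\end{itemize}
Fix $m\geq2$ such that $mB$ and $mD$ are integral, and fix smooth metrics on all bundles. Then there is a constant $C$ with the following property. For every unramified covering $\pi\colon\widetilde X\to X$ and every $L^2$ holomorphic section $f$ of $\pi^*(mM)$ on $\widetilde S=\pi^{-1}(S)$, the section $f\cdot\pi^*s_{mD}$ extends to a holomorphic section $\widetilde f$ of $\pi^*(m(K_X+S+B))$ with
\[
\int_{\widetilde X}|\widetilde f|^2\leq C\int_{\widetilde S}|f|^2 .
\]
Here $s_{mD}$ is the canonical section of $mD$.
\end{thm}

For $\widetilde X=X$, statements of this kind are due to Gongyo--Matsumura \cite[Section 4]{GM} and Cao--P\u aun \cite{CP}. The latter authors verify the two conditions on log resolutions of the nef dlt pairs in \cite[Theorem 1.1]{CP}. Extension with universal constants is known in the setting of the Ohsawa--Takegoshi theorem \cite{OT}; see \cite{Be}, \cite{QZZ} for cohomology classes and \cite{Dem16}, \cite{ZZ} for jets. The measure occurring in that theorem is not locally finite where components of $S$ meet, whereas Theorem \ref{ext} uses the ordinary volume of $S$. On the other hand, our constants depend on the data on $X$ and are not explicit.

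It is natural to ask for more: for Theorem \ref{main} on all complete K\"ahler manifolds, for its $L^p$-analogue on coverings, or for Theorem \ref{nflat} with $E$ nef. We give counterexamples to all three, in the second case for every rational $p\in[1,2)$. We do not settle the other exponents $p\neq2$, nor whether a non-unitary $E$ can be combined with an infinite covering.

Section \ref{prelim} contains the analytic tools. In Section \ref{sec-inj} we prove a localization theorem and derive Theorem \ref{main} from it. Theorem \ref{nflat} is proved in Section \ref{sec-flat}, the extension theorems in Section \ref{sec-ext}, and the counterexamples are given in Section \ref{sec-ex}.

\section{Preliminaries}\label{prelim}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $\U$ be a flat Hilbert bundle, and let $(F,h)$ be a singular hermitian line bundle. We write $h=h_0e^{-\varphi}$, where $h_0$ is smooth with curvature form $\theta$. The sheaf $\I h$ consists of the germs $f$ for which $|f|^2e^{-\varphi}$ is integrable.

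\begin{defi}[The $L^2$-complex]
Let $L^q$ be the Hilbert space of $F\otimes\U$-valued $(n,q)$-forms $f$ with $\|f\|^2=\int_X|f|^2_{h,\omega}dV_\omega<\infty$, and put $L^{-1}=0$. For a measurable set $A$, we define $L^q(A)$ and $\|\cdot\|_A$ by integration over $A$. The operator $\dbar$ is taken in the sense of currents, with maximal domain $\Dom\dbar$, and is therefore closed. Its kernel and image in $L^q$ are denoted by $\cZ^q$ and $\cB^q$, and $P\colon L^q\to\cZ^q$ is the orthogonal projection.
\end{defi}

In a flat orthonormal frame of $\U$ over a ball, a form is a sequence of $F$-valued forms, and the usual differential operators act on each term separately. Hence H\"ormander's local existence theorem, the Bochner--Kodaira--Nakano identity, and the density lemma on complete manifolds \cite[Chapters VII, VIII]{Dem-book} hold with coefficients in $\U$, with the same proofs and constants. The density lemma says that, for a smooth bundle metric, test forms are dense in $\Dom\dbar\cap\Dom\dbar^*$ in the graph norm. By H\"ormander's theorem, $\cZ^q/\cB^q$ is the $q$-th cohomology of the sheaf of locally $L^2$ holomorphic sections of $K_X\otimes F\otimes\U$. We denote this sheaf by $K_X\otimes F\otimes\U\otimes\I h$.

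We use two further standard results.

\begin{thm}[{\cite[Theorem 2.3]{DPS01}}]\label{approx}
If $\theta+\ddbar\varphi\geq0$, then $\varphi$ is the decreasing limit of quasi-psh functions $\varphi_j$, each smooth outside a proper analytic subset, with $\theta+\ddbar\varphi_j\geq-\delta_j\omega$ and $\delta_j\searrow0$.
\end{thm}

\begin{prop}[{\cite{OT}, \cite[Chapter 13]{Dem}}]\label{twisted}
Let $F$ be a line bundle on a K\"ahler manifold, with a smooth metric of curvature form $\Theta$. For smooth functions $\eta,\lambda>0$ and an $F\otimes\U$-valued test form $\xi$ of type $(n,q)$,
\begin{multline*}
\|(\sqrt\eta+\sqrt\lambda)\dbar^*\xi\|^2+\|\sqrt\eta\,\dbar\xi\|^2\\
\geq\lla[\eta\Theta-\ddbar\eta-\lambda^{-1}\sqrt{-1}\partial\eta\wedge\dbar\eta,\Lambda]\xi,\xi\rra .
\end{multline*}
\end{prop}

This follows from the K\"ahler identities and integration by parts, so the factor $\U$ again plays no role.

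For $x\leq0$ put $\tau(x)=1/\log(e-x)$. A direct computation gives
\begin{equation}\label{tau}
0<\tau\leq1,\quad 0<\tau'\leq1,\quad (\tau')^2\leq\tau'',\quad
\sqrt{\tau''(x)}\geq\frac1{(e-x)\log(e-x)} .
\end{equation}
In particular $\int_{-\infty}^0\sqrt{\tau''}=\infty$. Let $Z$ be a proper analytic subset, and let $\psi_Z\leq0$ be a quasi-psh function, smooth outside $Z$, with logarithmic poles along $Z$. For large $\ell$, the form $\omega_Z=\ell\omega+\ddbar\tau(\psi_Z)$ is a complete K\"ahler form on $X\setminus Z$ (see \cite[Lemma 3.1]{F}). Its potential is bounded. Thus, for two such forms and $c,c'\geq0$, Bedford--Taylor theory gives
\begin{equation}\label{vol}
\int_{X\setminus(Z\cup Z')}(\omega+c\omega_Z+c'\omega_{Z'})^n\leq(1+c\ell+c'\ell')^n\int_X\omega^n .
\end{equation}

The next definition lets us pass to the limit in all metrics at once.

\begin{defi}[Admissible sequences]
A sequence $(Y_j,\omega_j,\Phi_j)$ is \emph{admissible} if the following conditions hold.
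\begin{itemize}
\item $Y_j$ is the complement of a proper analytic subset, and $\omega_j\geq\omega$ is a complete K\"ahler form on $Y_j$.
\item The functions $m_j=\omega_j^n/\omega^n$ satisfy $\sum_j\int(m_j-1)dV_\omega<\infty$.
\item $\Phi_j$ is smooth on $Y_j$, the $\Phi_j$ are uniformly bounded above, $\Phi_j\geq\varphi$, and $\Phi_j\to\varphi$ almost everywhere.
\end{itemize}
We write $L^q_j$, $\|\cdot\|_j$, $P_j$ for the objects defined by $(Y_j,\omega_j,h_0e^{-\Phi_j})$.
\end{defi}

Note that $m_j\to1$ almost everywhere and that $\sup_jm_j$ is integrable. Diagonalizing $\omega_j$ with respect to $\omega$, we obtain
\begin{equation}\label{compare}
|f|^2_\omega\,dV_\omega\leq m_j|f|^2_{\omega_j}dV_{\omega_j}
\end{equation}
in every bidegree. For $(n,q)$-forms we have $|f|^2_{\omega_j}dV_{\omega_j}=\langle a_jf,f\rangle_\omega dV_\omega$, where $a_j$ is a hermitian endomorphism with $m_j^{-1}\leq a_j\leq1$. Therefore $b_j=e^{-\Phi_j/2}a_j^{1/2}$ and $b=e^{-\varphi/2}$ map $L^q_j$ and $L^q$ isometrically onto the fixed $L^2$-space defined by $(h_0,\omega)$. We say that $f_j\in L^q_j$ converges weakly (written $f_j\rightharpoonup f$) or strongly to $f\in L^q$ if $b_jf_j$ converges to $bf$ in that sense. Bounded sequences have weakly convergent subsequences, and the norm is weakly lower semi-continuous.

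\begin{lem}\label{limit}
For an admissible sequence the following statements hold.
\begin{itemize}
\item[(1)] If $z\in L^q$, then $\|z\|_j\leq\|z\|$, and the constant sequence $z$ converges strongly to $z$.
\item[(2)] In every bidegree, $\|f\|_{L^1(X)}\leq C\|f\|_j$ with $C$ independent of $j$. If $\dbar f=f'$ on $Y_j$ and $\|f\|_j,\|f'\|_j<\infty$, then $\dbar f=f'$ on $X$.
\item[(3)] If $f_j\rightharpoonup f$, then $f_j\to f$ as currents on $X$, and $P_jf_j\rightharpoonup Pf$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $|b_jz|\leq|bz|$ and $b_j\to b$ almost everywhere, so dominated convergence applies.

(2) The inequality follows from \eqref{compare} and the Cauchy--Schwarz inequality. By completeness, $f$ is a limit in the graph norm of forms with compact support in $Y_j$. For those forms the assertion is clear, and it is preserved under $L^1$-limits.

(3) The operator norm of $b_j^{-2}$ is at most $Cm_j$. Hence $b_j^{-1}\zeta\to b^{-1}\zeta$ in $L^2$ for every test form $\zeta$, which gives the convergence as currents. Let $p$ be the weak limit of a subsequence of $P_jf_j$. By (2), $p\in\cZ^q$. For $z\in\cZ^q$, (1) gives $\lla f-p,z\rra=\lim\lla f_j-P_jf_j,z\rra_j=0$. Thus $p=Pf$.
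\end{proof}

\section{A uniform version of the injectivity theorem}\label{sec-inj}

We deduce Theorem \ref{main} from a statement in which no section occurs. It says that a cohomology class can be recovered, with estimates, from the region where two semi-positively curved metrics are comparable.

For a measurable set $A\subset X$, let $\cD^q(A)$ be the space of $F\otimes\U$-valued $(n,q)$-forms $\gamma$ with the following property. Outside some proper analytic subset, $\gamma$ and $\dbar\gamma$ are locally $L^2$ for smooth metrics, and both have finite norm $\|\cdot\|_A$. Here $\dbar\gamma$ is computed outside that subset. Note that $\Dom\dbar\cap L^q\subset\cD^q(A)$.

\begin{thm}[Localization]\label{local}
Let $h\leq h'$ be semi-positively curved singular metrics on $F$, and use $h$ to define all norms. There are $t,C>0$ such that, for $A=\{h'\leq e^th\}$, every flat Hilbert bundle $\U$, and every $q$, there is a linear operator $R\colon L^q(A)\to\cZ^q$ of norm at most $2$ with the following properties.
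\begin{itemize}
\item[(1)] If $u\in\cZ^q$, then $u-Ru=\dbar\alpha$ with $\|\alpha\|\leq C\|u\|$.
\item[(2)] If $\gamma\in\cD^{q-1}(A)$, then $R\dbar\gamma=\dbar\alpha$ with $\|\alpha\|\leq4\|\gamma\|_A$.
\end{itemize}
\end{thm}

\begin{proof}
Write $h'=h_0e^{-\varphi'}$ and $\psi=\varphi'-\varphi$. After multiplying $h'$ by a constant we may assume that $\psi\leq-2$. Then $A=\{\psi\geq-t\}$.

We first describe the plan. We take a very slowly varying cut-off function $g$ of $\psi$. In Steps 1 and 2 we show that $f\mapsto P(gf)$ preserves exact forms, and that it acts on their primitives as multiplication by $g$ up to a small error. The tool is the solution of $\dbar$ with an error term, as in \cite{Dem16} and \cite{CDM}; the quotient of two metrics is used as a weight in \cite{DHP} and \cite{CP} as well. In Step 3 we construct an operator $T$, homotopic to the identity, whose values cannot concentrate on $\{g\neq1\}$. As in \cite{Mat}, this uses the \v Cech complex. In Step 4 we see that $P(1-g)T$ contracts both closed forms and primitives. A geometric series then takes the place of the closedness of $\cB^q$.

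\medskip
\noindent\textbf{Step 1 (A commutator estimate for smooth metrics)}

Let $0<\e\leq1$ and $t_0>0$ be given. Since $\sqrt{\tau''}$ is not integrable at $-\infty$, there are $t>t_0$ and a smooth function $\chi\colon(-\infty,0]\to[0,1]$ such that
\begin{equation}\label{chi}
\chi=0\text{ on }(-\infty,-t],\qquad\chi=1\text{ on }[-t_0,0],\qquad16(\chi')^2\leq\e^2\tau''.
\end{equation}

\begin{prop}\label{smooth}
Let $(Y,\widetilde\omega)$ be a complete K\"ahler manifold, and let $F$ carry a smooth metric with curvature form $\Theta$. Let $\Psi\leq0$ be a smooth function such that
\[
\Theta\geq-\delta\widetilde\omega,\qquad\Theta+\ddbar\Psi\geq-\delta\widetilde\omega
\]
for some $\delta\geq0$. Put $g=\chi(\Psi)$. For each $F\otimes\U$-valued $(n,q-1)$-form $\gamma\in\Dom\dbar$ there are $\beta$ and $\sigma$ such that
\[
P(g\dbar\gamma)=\dbar(g\gamma+\beta)+\sqrt{q\delta}\,\sigma,\qquad
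\|\beta\|^2+\|\sigma\|^2\leq\e^2\|\gamma\|^2_{\{\Psi\geq-t\}}.
\]
\end{prop}

\begin{proof}
We apply Proposition \ref{twisted} with $\eta=2-\tau(\Psi)$ and $\lambda=2$. By \eqref{tau}, the $(1,1)$-form appearing there is
\begin{multline*}
(\eta-\tau')\Theta+\tau'(\Theta+\ddbar\Psi)+\bigl(\tau''-\tfrac12(\tau')^2\bigr)\sqrt{-1}\partial\Psi\wedge\dbar\Psi\\
\geq-2\delta\widetilde\omega+\tfrac12\tau''\sqrt{-1}\partial\Psi\wedge\dbar\Psi .
\end{multline*}
Let $(\dbar\Psi)^*$ denote the pointwise adjoint of $\dbar\Psi\wedge\cdot$. For every test form $\xi$ of type $(n,q)$ we obtain
\[
\int_Y\tau''(\Psi)|(\dbar\Psi)^*\xi|^2\leq16\|\dbar^*\xi\|^2+4\|\dbar\xi\|^2+4q\delta\|\xi\|^2 .
\]
We also have $\lla\xi,g\dbar\gamma\rra-\lla\dbar^*\xi,g\gamma\rra=-\lla\chi'(\Psi)(\dbar\Psi)^*\xi,\gamma\rra$. Put $\mu=\e\|\gamma\|_{\{\Psi\geq-t\}}$. Then \eqref{chi} yields
\[
\bigl|\lla\xi,g\dbar\gamma\rra-\lla\dbar^*\xi,g\gamma\rra\bigr|^2
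\leq\mu^2\bigl(\|\dbar^*\xi\|^2+\|\dbar\xi\|^2+q\delta\|\xi\|^2\bigr).
\]
By the density lemma this holds on $\Dom\dbar\cap\Dom\dbar^*$.

Now let $\xi\in\Dom\dbar^*$. Since $\xi-P\xi\in\operatorname{Ker}\dbar^*$, we may apply the inequality to $P\xi$, and we get
\[
\bigl|\lla\xi,P(g\dbar\gamma)\rra-\lla\dbar^*\xi,g\gamma\rra\bigr|^2
\leq\mu^2\bigl(\|\dbar^*\xi\|^2+q\delta\|\xi\|^2\bigr).
\]
By the Hahn--Banach and Riesz theorems, the functional on the left equals $\lla\dbar^*\xi,\beta\rra+\sqrt{q\delta}\lla\xi,\sigma\rra$ for some $\beta,\sigma$ with $\|\beta\|^2+\|\sigma\|^2\leq\mu^2$. This is the required equation.
\end{proof}

\noindent\textbf{Step 2 (The commutator estimate for singular metrics)}

We return to $X$ and put $g=\chi(\psi)$. This function vanishes outside $A$.

\begin{prop}\label{key}
For each $\gamma\in\cD^{q-1}(A)$ there is $\beta\in L^{q-1}$ such that
\[
P(g\dbar\gamma)=\dbar(g\gamma+\beta)\ \text{ on }X,\qquad\|\beta\|\leq\e\|\gamma\|_A .
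\]
\end{prop}

\begin{proof}
Take $\varphi_j\searrow\varphi$ and $\varphi_j'\searrow\varphi'$ as in Theorem \ref{approx}, with the same $\delta_j$. Let $Z_j$ be a proper analytic subset outside which $\varphi_j,\varphi'_j$ are smooth and $\gamma,\dbar\gamma$ are locally $L^2$. For each $j$ we make three choices in order.

(a) By \eqref{vol}, choose $c>0$ so that $\omega_j'=\omega+c\omega_{Z_j}$ satisfies $\int((\omega_j')^n-\omega^n)<2^{-j}$. By completeness there is a smooth function $0\leq\rho_j\leq1$, with compact support $K_j\subset X\setminus Z_j$, such that $|d\rho_j|_{\omega_j'}\leq2^{-j}$ and $\rho_j=1$ outside a set of volume less than $2^{-j}$.

(b) As $k\to\infty$, the upper semi-continuous functions $\varphi_k'-\varphi_j$ on $K_j$ decrease to $\varphi'-\varphi_j$, which is at most $-2$. By compactness they are at most $-1$ for large $k$. Since $\varphi_j\geq\varphi$, the sets $A_{jk}=K_j\cap\{\varphi_k'-\varphi_j\geq-t\}$ decrease to a subset of $A$. We can therefore fix $k\geq j$ such that $\varphi_k'\leq\varphi_j-1$ on $K_j$ and
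\begin{equation}\label{outside}
\int_{A_{jk}\setminus A}\bigl(|\gamma|^2_{h_0,\omega}+|\dbar\gamma|^2_{h_0,\omega}\bigr)e^{-\varphi_j}dV_\omega<2^{-j}.
\end{equation}
Let $\widetilde{\max}\geq\max$ be a regularized maximum that equals $\max$ when its arguments differ by at least $1$. Put
\[
\Phi_j=\widetilde{\max}(\varphi_j,\varphi_k'),\qquad\Psi_j=\varphi_k'-\Phi_j\leq0 .
\]
Then $\Phi_j=\varphi_j$ on $K_j$.

(c) On $Y_j=X\setminus(Z_j\cup Z_k)$ put $\omega_j=\omega_j'+c'\omega_{Z_k}$, where $c'>0$ is so small that $\int(\omega_j^n-\omega^n)<2^{1-j}$.

The sequence $(Y_j,\omega_j,\Phi_j)$ is admissible, and $\Psi_j\to\psi$ and $\rho_j\to1$ almost everywhere. Both $\theta+\ddbar\Phi_j$ and $\theta+\ddbar(\Phi_j+\Psi_j)$ are at least $-\delta_j\omega_j$. Put $g_j=\chi(\Psi_j)$ and $\gamma_j=\rho_j\gamma$. Since $\Phi_j$ is bounded on $K_j$, the forms $\gamma_j$ and $\dbar\gamma_j$ have finite norm $\|\cdot\|_j$. Proposition \ref{smooth} gives
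\begin{equation}\label{eqj}
P_j(g_j\dbar\gamma_j)=\dbar(g_j\gamma_j+\beta_j)+\sqrt{q\delta_j}\,\sigma_j ,
\end{equation}
and \eqref{outside} shows that $\limsup(\|\beta_j\|_j^2+\|\sigma_j\|_j^2)\leq\e^2\|\gamma\|_A^2$.

The forms $g_j\rho_j\gamma$ and $g_j\rho_j\dbar\gamma$ converge strongly to $g\gamma$ and $g\dbar\gamma$. This follows from dominated convergence on $A$, and from \eqref{outside} on its complement. Moreover $\|g_j\dbar\rho_j\wedge\gamma\|_j\leq2^{-j}(\|\gamma\|_A+1)$. Hence $g_j\dbar\gamma_j\to g\dbar\gamma$ strongly. Choose a subsequence with $\beta_j\rightharpoonup\beta$. By Lemma \ref{limit}, equation \eqref{eqj} holds on $X$ and converges to the asserted equation.
\end{proof}

\noindent\textbf{Step 3 (Regularization by the \v Cech complex)}

\begin{prop}\label{reg}
There are a non-negative function $w\in L^2(X)$ and a constant $C_0$, both independent of $\U$, and linear operators $T\colon L^q\to L^q$ and $V\colon L^q\to L^{q-1}$ preserving $\Dom\dbar$, such that
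\[
|Tf|_h\leq w\|f\|,\qquad\|Vf\|\leq C_0\|f\|,\qquad1-T=\dbar V+V\dbar\ \text{ on }\Dom\dbar .
\]
In particular $T$ commutes with $\dbar$.
\end{prop}

\begin{proof}
Cover $X$ by finitely many small coordinate balls $U_i$, and take a partition of unity $\rho_i\in C_c^\infty(U_i)$. For a tuple $I=(i_0,\dots,i_p)$ put $U_I=U_{i_0}\cap\dots\cap U_{i_p}$. Consider the double complex $C^{p,q}=\bigoplus_IL^q(U_I)$, with the \v Cech differential $\delta$ and the total differential $d=\delta+(-1)^p\dbar$. Let $\iota\colon L^q\to C^{0,q}$ be the restriction, and define $r\colon C^{p,q}\to L^{p+q}$ by
\[
r(f)=\sum_I\rho_{i_0}\dbar\rho_{i_1}\wedge\dots\wedge\dbar\rho_{i_p}\wedge f_I .
\]
Clearly $d\iota=\iota\dbar$. From $\sum\rho_i=1$ and $\sum\dbar\rho_i=0$ we get $r\iota=1$ and $rd=\dbar r$.

Let $P_I$ be the orthogonal projection onto the closed forms on the Stein open set $U_I$. For $q\geq1$ define $J\colon C^{p,q}\to C^{p,q-1}$ by letting $(-1)^p(Jf)_I$ be the minimal solution $a$ of $\dbar a=P_If_I$. For $q=0$ put $J=0$. By H\"ormander's theorem $J$ is bounded. The bound is independent of $\U$, because $J$ acts termwise in a flat orthonormal frame on $U_{i_0}$.

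For $q\geq1$ we have $(-1)^p(\dbar J+J\dbar)=1$, and for $q=0$ we have $(-1)^pJ\dbar=1-\bigoplus P_I$. Thus $N=1-dJ-Jd$ is given by
\[
N=-(\delta J+J\delta)\colon C^{p,q}\to C^{p+1,q-1}\ \ (q\geq1),\qquad
N=\bigoplus P_I\ \text{ on }C^{p,0}.
\]
It is therefore a bounded operator commuting with $d$, and $N^{n+1}$ maps $C^{0,q}$ to holomorphic cochains in $C^{q,0}$. The operators
\[
T=rN^{n+1}\iota,\qquad V=rJ(1+N+\dots+N^n)\iota
\]
are bounded independently of $\U$ and satisfy the homotopy formula.

It remains to prove the pointwise bound. The coefficient of $f_I$ in $r$ has compact support in $U_I$. So it suffices to find, near each point of $U_I$, an $L^2$-function $w$ with $|f|_h\leq w\|f\|_{U_I}$ for all holomorphic $f\in L^0(U_I)$. By summing squares of components we may assume that $\U=\mathbb C$. The sheaf $\I h$ is coherent, so it has generators $f_1,\dots,f_l$ on a small ball around the point. By Cartan's Theorem B and the open mapping theorem, $f=\sum c_\nu f_\nu$ with holomorphic $c_\nu$ that are bounded by $C\|f\|_{U_I}$ on a smaller ball. We may take $w=C\sum|f_\nu|_h$ there.
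\end{proof}

\noindent\textbf{Step 4 (The iteration)}

The function $w$ does not depend on $\e$ or $t_0$. We now choose these numbers so that $\{\psi\geq-t_0\}$ has positive measure and
\[
\int_{\{\psi<-t_0\}}w^2\,dV_\omega\leq\frac1{16},\qquad\e\|w\|_{L^2(X)}\leq\frac14 .
\]
This fixes $t$, $A$, and $g$ independently of $\U$, and it gives $\|(1-g)Tf\|\leq\frac14\|f\|$ in every degree. Hence the operator
\[
Q=P(1-g)T\colon\cZ^q\to\cZ^q
\]
has norm at most $1/4$. For $\alpha\in\Dom\dbar$, Proposition \ref{key} applied to $T\alpha$ gives
\[
Q\dbar\alpha=\dbar T\alpha-P(g\dbar T\alpha)=\dbar\bigl((1-g)T\alpha-\beta\bigr),\qquad
\|(1-g)T\alpha-\beta\|\leq\tfrac12\|\alpha\| .
\]
By induction, $Q^k\dbar\alpha=\dbar\alpha_k$ with $\|\alpha_k\|\leq2^{-k}\|\alpha\|$. Both $\sum\alpha_k$ and $\sum\dbar\alpha_k$ converge, and $\dbar$ is a closed operator. Therefore
\begin{equation}\label{neumann}
(1-Q)^{-1}\dbar\alpha=\dbar\alpha'\quad\text{with}\quad\|\alpha'\|\leq2\|\alpha\| .
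\end{equation}

We define $Rf=(1-Q)^{-1}P(gf)$. Its norm is at most $4/3$, and assertion (2) follows from Proposition \ref{key} and \eqref{neumann}. If $u\in\cZ^q$, then $Tu=u-\dbar Vu$. Proposition \ref{key} applied to $Vu$ gives
\[
(1-Q)u-P(gu)=\dbar Vu-P(g\dbar Vu)=\dbar\bigl((1-g)Vu-\beta'\bigr),
\]
and this primitive has norm at most $2C_0\|u\|$. By \eqref{neumann}, assertion (1) holds with $C=4C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $\Phi_s$ is defined because $|s|_{h_L}$ is bounded. Apply Theorem \ref{local} to $h=h_F$ and $h'$. By $(*)$ there is $c>0$ with $|s|_{h_L}\geq c$ on $A$. Hence $\|f/s\|_A\leq c^{-1}\|f\|_{h_Fh_L}$ for every $F\otimes L\otimes\U$-valued form $f$, and $f\mapsto R(f/s)$ has norm at most $2/c$.

If $f=\dbar\gamma$ in the target complex, then $\gamma/s\in\cD^{q-1}(A)$, and $f/s=\dbar(\gamma/s)$ outside $s^{-1}(0)$. By Theorem \ref{local} (2), the form $R(f/s)$ has a primitive of norm at most $4c^{-1}\|\gamma\|_{h_Fh_L}$. Thus $f\mapsto R(f/s)$ descends to cohomology, and by Theorem \ref{local} (1) it is a left inverse of $\Phi_s$. Taking $f=su$ and adding the two primitives, we obtain the estimate.
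\end{proof}

\begin{rem}\label{cond}
(1) Suppose that \eqref{zz} holds, and normalize $|s|_{h_L}\leq1$. By the Poincar\'e--Lelong formula, $h'=h_F|s|_{h_L}^{-2b}$ is semi-positively curved, so $(*)$ holds. In Theorem \ref{gm} one can take $b=a$.

(2) Suppose that $h_F$ and $h_Fh_L$ are semi-positively curved with minimal singularities, and that $c_1(F)-ac_1(L)$ is pseudo-effective for some $a>0$. Then every section $s\neq0$ of $L$ satisfies the assumptions. Indeed, $|s|_{h_L}$ is bounded by the minimality of $h_Fh_L$. Put $b=a/(1+a)$, and take a semi-positively curved metric $h_1$ on the real line bundle $F-b(F+L)$. By the minimality of $h_F$ we may assume that $h_1(h_Fh_L)^b\geq h_F$. Then a constant multiple of $h_1(h_Fh_L)^b|s|_{h_L}^{-2b}$ serves as $h'$.

(3) The operators $P$, $T$, and $g$ commute with the parallel unitary automorphisms of $\U$. On a Galois covering the left inverse of $\Phi_s$ is therefore equivariant.
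\end{rem}

\section{The injectivity theorem for numerically flat bundles}\label{sec-flat}

In this section $\U$ has finite rank and $h=h_F$. The space $\cZ^q/\cB^q$ is then finite dimensional. Hence $\cB^q$ is closed, and $\cH^q=\cZ^q\cap(\cB^q)^\perp$ is isomorphic to the cohomology. Let $*$ be the complex linear Hodge operator of $\omega$. The following lemma is a known form of the hard Lefschetz theorem (see \cite{DPS01}, \cite{Wu}, \cite{Wa}). We include a short proof.

\begin{lem}\label{holo}
If $\xi\in\cH^q$, then the $(n-q,0)$-form $*\xi$ is holomorphic.
\end{lem}

\begin{proof}
Take an admissible sequence with $\Phi_j=\varphi_j$ as in Theorem \ref{approx}. Let $\alpha_j$ minimize $\|\xi-\dbar\alpha\|_j^2+\|\alpha\|_j^2$, and put $\xi_j=\xi-\dbar\alpha_j$. Then
\[
\dbar\xi_j=0,\qquad\dbar^*\xi_j=\alpha_j,\qquad\|\xi_j\|_j^2+\|\alpha_j\|_j^2\leq\|\xi\|^2 .
\]
By Lemma \ref{limit} we may assume that $\alpha_j\rightharpoonup\alpha$ and $\xi_j\rightharpoonup\xi-\dbar\alpha$. Since $\xi\perp\cB^q$, we have $\|\xi\|^2+\|\dbar\alpha\|^2\leq\liminf\|\xi_j\|_j^2$. It follows that $\xi_j\rightharpoonup\xi$ and $\|\alpha_j\|_j\to0$.

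Put $v_j=*_{\omega_j}\xi_j=*(a_j\xi_j)$. The Bochner--Kodaira--Nakano identity and the density lemma give
\[
\|\dbar v_j\|_j^2\leq\|\alpha_j\|_j^2+q\delta_j\|\xi_j\|_j^2\longrightarrow0 .
\]
By Lemma \ref{limit} (2), $\dbar v_j\to0$ as currents on $X$. The $a_j$ are bounded, commute with $b_j$, and tend to $1$ almost everywhere. Hence $a_j\xi_j\rightharpoonup\xi$, and $v_j\to*\xi$ as currents. Thus $\dbar{*\xi}=0$.
\end{proof}

The next lemma is the normal form underlying Simpson's equivalence \cite[Section 3]{Si}.

\begin{lem}\label{normal}
A numerically flat bundle $E$ is isomorphic to $(\U,\dbar+\eta)$, where $\U=\bigoplus_{i=1}^l\U_i$ is a sum of unitary flat bundles and $\eta$ is a strictly upper triangular $\operatorname{End}(\U)$-valued $(0,1)$-form. Moreover $\dbar\eta=0$, $\eta\wedge\eta=0$, and the conjugate transpose $\eta^\dagger$ is a holomorphic $1$-form.
\end{lem}

\begin{proof}
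By \cite[Theorem 1.18]{DPS94}, $E$ has a filtration by subbundles with unitary flat quotients $\U_i$. A smooth splitting gives $\dbar_E=\dbar+\sum_{k\geq1}\eta_k$, where $\eta_k$ maps $\U_i$ to $\U_{i-k}$. Recall that a $(0,p)$-form with unitary flat coefficients is harmonic if and only if its conjugate is holomorphic. In particular, products of such harmonic forms are harmonic.

Suppose that $\eta_1,\dots,\eta_{k-1}$ are harmonic. Then $\dbar\eta_k=-\sum_{i+j=k}\eta_i\wedge\eta_j$ is harmonic and exact, hence zero. So $\eta_k-\dbar\phi$ is harmonic for some smooth endomorphism $\phi$ mapping $\U_i$ to $\U_{i-k}$. Conjugation by $1-\phi$ replaces $\eta_k$ with this form and leaves $\eta_1,\dots,\eta_{k-1}$ unchanged. By induction $\eta$ becomes harmonic, and then $\eta\wedge\eta=-\dbar\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nflat}]
Write $E=(\U,\dbar_E)$ with $\dbar_E=\dbar+\eta$ as in Lemma \ref{normal}. Since $\eta$ is bounded, the source of the map in the theorem is computed by the complex $(\Dom\dbar,\dbar_E)$, and similarly for the target. We compare this complex with a finite dimensional one, modelled on the derivative complex of Green--Lazarsfeld \cite{GL}.

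Let $\eta^*$ be the pointwise adjoint of $\eta\wedge\cdot$. For $\xi\in\cH^q$, the form $\eta^*\xi$ is a constant multiple of $\omega^{q-1}\wedge\eta^\dagger\wedge*\xi$, so it is $\dbar$-closed by Lemma \ref{holo}. It is orthogonal to $\cB^{q-1}$ because $\eta\wedge\dbar\alpha=-\dbar(\eta\wedge\alpha)$. Thus $\eta^*\cH^q\subset\cH^{q-1}$. Let $e\colon\cH^{q-1}\to\cH^q$ be the adjoint of this map. Then $e^2=0$.

Take $A$ and $g$ as in the proof of Theorem \ref{local}. For $f\in L^q(A)$ let $\Pi f$ be the orthogonal projection of $gf$ to $\cH^q$. Let $\gamma\in\cD^{q-1}(A)$ and $\xi\in\cH^q$. Proposition \ref{key} gives $\lla g\dbar\gamma,\xi\rra=0$, while
\[
\lla g\,\eta\wedge\gamma,\xi\rra=\lla g\gamma,\eta^*\xi\rra=\lla e\Pi\gamma,\xi\rra .
\]
Consequently
\begin{equation}\label{chain}
\Pi\,\dbar_E\gamma=e\,\Pi\gamma\qquad\text{for all }\gamma\in\cD^{q-1}(A).
\end{equation}

In particular $\Pi\colon(\Dom\dbar,\dbar_E)\to(\cH^\bullet,e)$ is a morphism of complexes. It preserves the finite filtrations defined by $\U_1\oplus\dots\oplus\U_i$. The associated graded differentials are $\dbar$ and $0$, and the map induced on their cohomology is $\Pi|_{\cH^q}\colon\cH^q\to\cH^q$. If $\xi\in\cH^q$ and $\Pi\xi=0$, then $\int g|\xi|^2=0$. The holomorphic form $*\xi$ then vanishes on a set of positive measure, so $\xi=0$. Thus $\Pi|_{\cH^q}$ is bijective, and $\Pi$ is a quasi-isomorphism by the five lemma.

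Finally, suppose that $\dbar_Eu=0$ and $su=\dbar_E\gamma$ in the target complex. By $(*)$ we have $\gamma/s\in\cD^{q-1}(A)$, and \eqref{chain} gives $\Pi u=e\Pi(\gamma/s)$. Hence the class of $u$ is zero.
\end{proof}

\section{Proof of the extension theorems}\label{sec-ext}

We first record that the extension theorem for non-reduced subspaces of \cite{CDM} and \cite{ZZ} holds in $L^2$-cohomology on every covering of a compact K\"ahler manifold.

\begin{cor}
Let $(F,h)$ be a singular hermitian line bundle on a compact K\"ahler manifold $X$, and let $\psi$ be quasi-psh. Assume that $he^{-\psi}$ and $he^{-(1+\delta)\psi}$ are semi-positively curved for some $\delta>0$. For a flat Hilbert bundle $\U$ put
\[
\mathcal K=K_X\otimes F\otimes\U\otimes\I h,\qquad\mathcal K'=K_X\otimes F\otimes\U\otimes\I{he^{-\psi}}.
\]
Then $H^q(X,\mathcal K)\to H^q(X,\mathcal K/\mathcal K')$ is surjective for every $q$.
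\end{cor}

\begin{proof}
We may assume that $\psi\leq0$. Apply Theorem \ref{main} with $h_F=he^{-\psi}$, $L=\cO_X$, $h_L=e^\psi$, $s=1$, and $h'=he^{-(1+\delta)\psi}$. It shows that $H^{q+1}(X,\mathcal K')\to H^{q+1}(X,\mathcal K)$ is injective. The long exact sequence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
We regard $f$ as a section on $S$ with coefficients in the flat Hilbert bundle of the covering. All constants below are independent of this bundle.

Let $\varphi$ be the weight of the given metric on $M$. The first condition provides a psh weight $\varphi'$ on $M$ with $\varphi'\leq c\log|s_S|^2+O(1)$ locally, where $s_S$ is the canonical section of $S$. Replacing $\varphi$ with $\max(\varphi,\varphi')$, as in \cite{GM}, we may assume that $\varphi'\leq\varphi$. Consider the line bundle
\[
F=m(K_X+S+B)-K_X-S=(m-1)(M+D)+B .
\]
Let $h\leq h'$ be the metrics on $F$ with weights $(m-1)(\varphi+\varphi_D)+\varphi_B$ and $(m-1)(\varphi'+\varphi_D)+\varphi_B$, where $\varphi_D,\varphi_B$ are the canonical weights. On the set $A$ given by Theorem \ref{local} we have $|s_S|^{-2}\leq Ce^{-\varphi/c}$. The Lelong numbers of $\varphi$ vanish on $S$, and $\lfloor B\rfloor=0$. By Skoda's lemma and H\"older's inequality, there is a neighborhood $W$ of $S$ such that
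\begin{equation}\label{skoda}
e^{-(m-1+1/c)\varphi-\varphi_B}\in L^1_{\mathrm{loc}}(W).
\end{equation}

Cover $S$ by finitely many polydiscs $U_i$. Choose each of them relatively compact in a larger polydisc in $W$, on which $mM$ is trivial and $S=\{z_1\cdots z_l=0\}$. For $I\subset\{1,\dots,l\}$, let $p_I$ be the projection that sets the coordinates indexed by $I$ to zero. Then
\[
f_i=\sum_{I\neq\emptyset}(-1)^{|I|-1}f\circ p_I
\]
is a holomorphic extension of $f$. The mean value inequality gives $\sup_{U_i}|f_i|\leq C\|f\|_{L^2(S)}$. Choose $\rho_i\in C_c^\infty(U_i)$ with $\sum\rho_i=1$ near $S$, and put $\gamma_0=\sum\rho_if_i$.

Near $S\cap U_k$ we have $\dbar\gamma_0=\sum_i\dbar\rho_i\,(f_i-f_k)$, and each $(f_i-f_k)/s_S$ is holomorphic. By Cauchy's estimates, $\dbar\gamma_0/s_S$ is a smooth form bounded by $C\|f\|_{L^2(S)}$. Put
\[
\gamma=s_{mD}\gamma_0/s_S,\qquad u=s_{mD}\dbar\gamma_0/s_S .
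\]
The function $|s_{mD}|^2e^{-(m-1)\varphi_D}$ is locally bounded. Hence \eqref{skoda} gives $\|u\|+\|\gamma\|_A\leq C\|f\|_{L^2(S)}$. Moreover $u\in\cZ^1$, and $u=\dbar\gamma$ outside $S$. By Theorem \ref{local}, $u=\dbar\alpha$ on $X$ with $\|\alpha\|\leq C\|f\|_{L^2(S)}$. The $(n,0)$-form $\alpha$ is smooth by elliptic regularity. Therefore $\widetilde f=s_{mD}\gamma_0-s_S\alpha$ is holomorphic and equals $s_{mD}f$ on $S$. It satisfies the estimate because $h$ dominates a smooth metric.
\end{proof}

\section{Examples related to the sharpness of the theorems}\label{sec-ex}

In the following examples the metrics on $F$ and $L$ are smooth and semi-positive, and $h_F$ is a positive power of $h_L$.

\begin{eg}[Complete K\"ahler manifolds]
Consider $\mathbb C^2$ with coordinates $(z,w)$ and the Euclidean metric. Let $F=L$ be trivial with metric $h=e^{-|z|^2}$, and let $s=1$. The manifold and the bundle cover compact ones, and $|s|_h\leq1$, but $s$ does not descend.

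The functions $e_k=z^k/\sqrt{\pi k!}$ are orthonormal on $\mathbb C$ for $h$. For $h^2$ they are orthogonal with $\|e_k\|^2=2^{-k-1}$. By dilation, choose $a_k\in C_c^\infty(\mathbb C)$ with $\|a_k\|=1$ and $\|\dbar a_k\|\leq2^{-k}$. Then
\[
\gamma=\sum_ke_k(z)a_k(w)\,dz\wedge dw
\]
is $L^2$ for $h^2$ but not for $h$, while $u=\dbar\gamma$ is $L^2$ for $h$. Suppose that $u=\dbar\alpha$ with $\alpha$ in $L^2$ for $h$. Then $\gamma-\alpha$ is holomorphic and square integrable in $w$ for almost every $z$. So $\gamma=\alpha$, which is impossible. Thus $\Phi_s$ is not injective on unreduced $L^2$-cohomology.
\end{eg}

\begin{eg}[$L^p$-cohomology]
Write a rational number $p\in[1,2)$ as $p=2n/N$ with $N\geq n+2$. Let $X$ be the quotient of the unit ball $\mathbb B^n$ by a torsion-free cocompact lattice of $\mathrm{SU}(n,1)$. It carries a positive line bundle $H$ with $H^{n+1}=K_X$, whose pull-back is trivial with metric $1-|z|^2$. Let $F=H^{N-n-1}$. Take $m>2n$ such that $L=H^m$ has a section $s\neq0$.

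Let $\sigma=1$ be the constant section of $K\otimes F=H^N$ on the ball, and put
\[
r=1-\log(1-|z|^2),\qquad a=r^{-1/p},\qquad u=\dbar(a\sigma).
\]
Normalize the invariant distance by $|z|=\tanh d(0,z)$. Then $r$ is $2$-Lipschitz. The measure $|\sigma|^pdV$ is a constant multiple of $(1-|z|^2)^{-1}$ times Lebesgue measure, so $r^{-\kappa}\sigma\in L^p$ if and only if $\kappa p>1$. Hence $u\in L^p$ and $a\sigma\notin L^p$.

Any primitive of $u$ has the form $(a-f)\sigma$ with $f$ holomorphic. If it lies in $L^p$, then the $L^p$-means of $a-f$, and therefore those of $f$, tend to zero along a sequence of spheres approaching the boundary. This forces $f=0$, a contradiction. So the $L^p$-cohomology class of $u$ is non-zero.

Let $k(z,w)$ be the Bergman kernel of $H^{N+m}$ on the ball. Its pointwise norm is a constant multiple of $(\cosh d)^{-N-m}$, where $d=d(z,w)$. Balls of radius $d$ have volume $O(e^{2nd})$, so $k(z,\cdot)$ is integrable, and it reproduces bounded holomorphic sections. Therefore
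\[
\gamma(z)=\int k(z,w)\bigl(a(z)-a(w)\bigr)(s\sigma)(w)\,dV(w)
\]
differs from $as\sigma$ by a holomorphic section, and $\dbar\gamma=su$. The Lipschitz bound for $r$ gives
\[
|a(z)-a(w)|\,|\sigma(w)|\leq C(1+d)^3e^{Nd}\,r(z)^{-1-1/p}|\sigma(z)| .
\]
Since $m>2n$, we obtain $|\gamma|\leq Cr^{-1-1/p}|\sigma|\in L^p$. Thus $\Phi_s$ is not injective on the $L^p$-cohomology of the universal covering.
\end{eg}

\begin{eg}[Nef coefficients]
Let $X=\mathbb P^1\times C$ with $C$ an elliptic curve, and let $\cO(k)$ denote the pull-back from $\mathbb P^1$. Take a basis $s,s'$ of $H^0(X,\cO(1))$ and a generator $\zeta$ of $H^1(X,\cO)$. The class $s\zeta$ defines an extension
\[
0\to\cO(1)\to E\to\cO\to0,
\]
and $E$ is nef. Put $F=\cO(2)$ and $L=\cO(1)$, so that $K_X\otimes F=\cO$. The kernel of $H^1(\cO(k+1))\to H^1(E(k))$ is $s\zeta\cdot H^0(\cO(k))$. Hence $s'\zeta$ has non-zero image in $H^1(E)$, and multiplication by $s$ annihilates this image. So Theorem \ref{nflat} fails for nef bundles, and even for extensions of globally generated line bundles.
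\end{eg}

\begin{rem}
Let $X$ be projective, and let $E$ be a bundle with $c_1(E)=0$ that is not numerically flat. Then $E$ is not nef, so there are a smooth curve $\nu\colon C\to X$ and a quotient $\nu^*E\to F^{-1}$ with $F$ ample. The group $H^1(C,K_C\otimes F\otimes\nu^*E)$ is non-zero, and it is annihilated by the sections of high powers of $F$. Thus, among bundles with $c_1=0$ on projective manifolds, the numerically flat ones are exactly those for which the conclusion of Theorem \ref{nflat} holds after every pull-back to a compact K\"ahler manifold.
\end{rem}

\end{document}
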